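# Relaxation oscillations of a strongly driven thermo-mechanical resonator without separation of time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Duffing resonator heated by its own motion performs large relaxation oscillations even when its thermal time constant $\tau$ is comparable to its ring-down time $\tau_m$. At strong drive it is enough that $\tau>\tau_m/2$, that the thermal frequency shift outweighs the elastic one, and that the detuning lies in an explicit window. In each cycle the resonator locks to the drive, sweeps its own frequency by heating, and loses lock before it reaches the end of the static resonance curve. We obtain the pulse shape, a sharp ceiling on the amplitude, and the period with an error that vanishes as the drive increases.

---

Mechanical and optical resonators become bistable when they are driven hard. If the dissipated power also shifts the resonance, the device can carry itself around its hysteresis loop. Houri, Geuze and Venstra observed such a cycle in a quartz crystal [1]. They modelled it by instantaneous switching between two constant levels of dissipation, so the mechanical ring-down does not enter their formula for the period.

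Related pulsations have long been known in optics [2]. Their period is usually calculated quasi-statically, with the amplitude slaved to the slower variables [3]. Singular perturbation theory justifies this kind of reduction when the time scales are widely separated [4]. For a Kerr resonator with finite thermal rates, Leshem *et al.* analysed the Hopf bifurcation that occurs when the two frequency shifts have the same sign [5]. For opposite signs, as in the crystal, Koch, Javaloyes and Gurevich computed relaxation cycles with slow thermal feedback and identified stages of locked and running phase [6].

Here we construct the large cycle at a fixed, finite ratio $\tau_m/\tau$, using the drive as the large parameter. To our knowledge, neither its existence nor its period has been derived in this regime. The mechanism is autoresonance [7], with the frequency sweep supplied by the resonator itself. For an externally imposed sweep, the geometry of capture is classical [8], and the loss of lock through damping was studied in Ref. [9]. Averaging at strong forcing has a precedent in the Lorenz equations [10].

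We describe the resonator by the standard envelope equation [11], coupled to a heat balance:

$$
\dot a=-a-i(\Delta+\theta-|a|^2)a+F,\qquad \dot\theta=\epsilon(\beta|a|^2-\theta). \tag{1}
$$

Time is measured in units of the amplitude ring-down time $\tau_m$, and $\epsilon=\tau_m/\tau$. The drive has strength $F$ and detuning $\Delta$. The thermal shift is $\theta$, and $\beta$ is the steady-state ratio of thermal softening to elastic stiffening. Define

$$
\gamma=\epsilon(\beta-1),\quad \kappa=2+\gamma,\quad \Lambda=(F/2)^{2/3},\quad \Delta=\alpha\Lambda,\quad g=3-\beta-\alpha .
$$

For large $F$, the static response jumps down at $|a|\simeq F$, and it jumps up at $\Delta+\theta\simeq3\Lambda$, where $|a|^2\simeq\Lambda$. Thus $g$ measures how far the drive is tuned below the jump-up point of the thermally equilibrated resonator. We hold $\epsilon,\beta,\alpha$ fixed and let $F\to\infty$. There are two results.

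**(A)** *For all $\epsilon,\beta>0$ and all $\alpha$, every solution of Eq. (1) satisfies*

$$
\limsup_{t\to\infty}\frac{|a|}{F}\le
\begin{cases}2/\kappa+o(1),&\beta\ge1,\\ o(1),&\beta<1,\end{cases} \tag{2}
$$

*uniformly in the initial state.*

**(B)** *Let $\beta>1$, $0<\epsilon<2$, and*

$$
0<g<\max\left\{\frac{2\beta\,(2/3)^{\gamma/2}}{1+2\gamma},\ \ 3-\beta+3(\beta-1)^{1/3}\right\}. \tag{3}
$$

*For all sufficiently large $F$, Eq. (1) has a compact, forward-invariant set with non-empty interior that contains a periodic orbit. Every solution in this set performs an unending sequence of relaxation cycles. The times from the jump-up point to the amplitude peak, and from the peak to the next jump-up point, are $t_h+o(1)$ and $t_c+o(1)$, where*

$$
t_h=\frac1\gamma\ln\frac{16\Lambda^2}{\kappa^2C},\qquad
t_c=\frac1\epsilon\left[\ln\frac{8\Lambda^2}{\kappa(2-\epsilon)}+\int_0^1\frac{\alpha+(\beta-3)r^2}{2-\alpha r-(\beta-1)r^3}\,dr\right]. \tag{4}
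$$

*The constant $C>0$, given by Eq. (15), does not depend on $F$. With $t'$ the time from the peak,*

$$
\frac{|a|}{F}=\frac2\kappa\,\min\{e^{\gamma t'/2},e^{-t'}\}+o(1),\qquad -t_h\le t'\le t_c. \tag{5}
$$

*The errors are uniform over all complete cycles of all these solutions.*

Result (B) shows that the ceiling in (A) is attained. Result (A) shows that the threshold $\beta=1$ for pulses of order $F$ cannot be lowered. The proof of (B) applies whenever $0<g<4\beta$ and $C>0$; Eq. (3) is an explicit sufficient condition.

We begin with motion on the scale $|a|\sim F$. Put $b=a/F$, $\nu=|b|^2$, $\Theta=(\Delta+\theta)/F^2$ and $\zeta=\Theta-\nu$. Then

$$
\dot b=1-b-iF^2\zeta b,\qquad \dot\nu=-2\nu+2\,\mathrm{Re}\,b,\qquad \dot\Theta=\epsilon(\beta\nu-\Theta)+o(1).
$$

Since $d|b|/dt\le1-|b|$, both $b$ and $\Theta$ eventually obey bounds independent of $F$. Take any sequence of uniformly bounded solutions with $F\to\infty$. Along a subsequence, $\nu$ and $\Theta$ converge locally uniformly to Lipschitz functions, and $b$ converges weakly to some $b_\infty$ with $|b_\infty|\le\sqrt\nu$. Dividing the first equation by $F^2$ gives $\zeta b_\infty=0$. In the limit, $\dot\zeta=\kappa\nu-\epsilon\zeta-2\,\mathrm{Re}\,b_\infty$, and $\dot\zeta=0$ almost everywhere on the set where $\zeta=0$. Hence, at almost every time,

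$$
\begin{aligned}
\zeta\ne0:&\qquad \dot\nu=-2\nu,\quad \dot\zeta=\kappa\nu-\epsilon\zeta,\\
\zeta=0:&\qquad \dot\nu=\gamma\nu,\quad \kappa\nu\le2\sqrt\nu .
\end{aligned} \tag{6}
$$

If (A) failed, centring the time on sufficiently late violations would give a bounded solution of Eq. (6) on the whole time axis that violates the bound at $t=0$. For $\beta\ge1$, Eq. (6) gives $\dot\nu=-2\nu$ whenever $\nu>4/\kappa^2$. For $\beta<1$, it gives $\dot\nu\le-\min(2,|\gamma|)\nu$ throughout. In either case $\nu$ would be unbounded in the past. This proves (A).

Capture by the drive takes place on a smaller scale. From now on $\beta>1$, $0<\epsilon<2$ and $0<g<4\beta$. The last condition follows from Eq. (3), because $3(\beta-1)^{1/3}\le\beta+1$. Write $a=\Lambda^{1/2}z$, $z=x+iy$, $n=|z|^2$, $\Delta+\theta=\Lambda D$ and $\delta=D-n$. Equation (1) becomes

$$
\dot z=-z+\Lambda(2-i\delta z),\qquad
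\dot D=\epsilon(\beta n-D+\alpha)=\gamma(D-3)-\epsilon g+\epsilon\beta(2-\delta). \tag{7}
$$

In the time $s=\Lambda t$, the fast flow $dz/ds=2-i\delta z$ is Hamiltonian, with $dx/ds=H_y/2$ and $dy/ds=-H_x/2$. The Hamiltonian and its rate of change under Eq. (7) are

$$
H=Dn-\tfrac12n^2+4y,\qquad \dot H=n\dot D-z\cdot\nabla H=n\dot D-2\delta n-4y. \tag{8}
$$

The fixed points of the fast flow are $z=-2i/\delta$, where the Hessian of $H$ has eigenvalues $2\delta$ and $2\delta-4n$. The upper branch $n_+(D)$, given by $D=n-2/\sqrt n$, is the maximum of $H$. For $D>3$, the equation $D=n+2/\sqrt n$ gives a local minimum $n_-<1$, which is the lower branch, and a saddle $n_s>1$. These two merge at $D=3$, $z=-i$. The level $H=-3/2$ through that point is the cardioid $|z+i|=2+2\sin\arg(z+i)$, of area $6\pi$ [8].

To average over the fast flow we use the invariant-measure method of Ref. [12], which takes only a few lines here. For a suitable constant $c_0$, the function

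$$W=\tfrac32D^2-H+c_0=D^2+\tfrac12\delta^2-4y+c_0$$

is comparable to $1+D^2+\delta^2$. By Eqs. (7) and (8), $\dot W=O(W)$ uniformly in $\Lambda$. A sequence of solutions that is bounded at one instant is therefore bounded on finite time intervals.

Along a subsequence with $\Lambda\to\infty$, $D$ and $H$ converge locally uniformly to Lipschitz functions $D(t)$ and $h(t)$. The occupation measures of $(t,z)$ converge to $dt\,m_t(dz)$, where $m_t$ is a probability measure on the level $H=h(t)$. For a smooth test function $\Phi(t,z)$ of compact support, the limit of $\Lambda^{-1}\int\dot\Phi\,dt=0$ shows that $m_t$ is invariant under the fast flow for almost every $t$. Thus $\dot D$ and $\dot h$ are the $m_t$-averages of the expressions in Eqs. (7) and (8).

On a closed orbit, $m_t$ is the time average, which we denote by $\langle\cdot\rangle$. On the cardioid every orbit tends to the cusp, so the only invariant probability measure is the point mass at $z=-i$. Invariant measures on nearby levels converge to this point mass, and so

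$$
\dot D\to-\epsilon g\quad\text{as}\quad(D,h)\to(3,-3/2). \tag{9}
$$

We call a level curve *captured* if $D<3$, or if $D\ge3$ and the level lies above that of the saddle. These curves have an explicit parametrization. Let $0<N<n_+$ in the first case and $n_s<N<n_+$ in the second, and set

$$
h=\tfrac12(D-2N)^2-\frac2N,\quad M=\frac2{\sqrt N},\quad w^2=4N(M+D-N),\quad k^2=4N(M-D+N).
$$

Both $w^2$ and $k^2$ are positive, and $w^2+k^2=32/M$. Since $D<N+M$,

$$
\partial_Nh=2(3-D)+\frac{2(N-1)^2(2N+1)}{N^2}>2\left(\sqrt N-\frac1N\right)^2\ge0 .
$$

At $N=n_+$ and $N=n_s$, $h$ takes the corresponding critical values of $H$, and $h\to-\infty$ as $N\to0$. Hence $N$ labels each captured level exactly once.

On such a level, $4y=h+(\delta^2-D^2)/2$ and $d\delta/ds=-4x$. Substitution into $x^2=D-\delta-y^2$ gives the identity

$$
64x^2=\left[w^2-(\delta+M)^2\right]\left[(\delta-M)^2+k^2\right].
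$$

The level is therefore a single closed curve, described for $|\varphi|\le\pi$ by

$$
\delta=-M+w\cos\varphi,\quad ds=\frac{2\,d\varphi}{R},\quad R=\sqrt{u^2+k^2},\quad u=M-\delta=2M-w\cos\varphi. \tag{10}
$$

Let $T$ be its period in $s$, and let $S$ be the area that it encloses.

Two bounds on the mean detuning follow by pairing $\varphi$ with $\pi-\varphi$. Of the two points, $R$ is smaller at the one with $\cos\varphi>0$, and $u/R$ is an odd increasing function of $u$. This gives $-M\le\langle\delta\rangle<M$. The same pairing, together with $R\ge u$, gives

$$
S=-\oint\delta x^2\,ds=\frac{w^2}{32}\int_{-\pi}^{\pi}(M-w\cos\varphi)R\sin^2\varphi\,d\varphi\ \ge\ \frac{\pi w^2M^2}{16}.
$$

If $\langle\delta\rangle>0$, then $M>\langle\delta\rangle$ and $w\ge M+\langle\delta\rangle>2\langle\delta\rangle$. Inserting these into $Mw^2<32$ and into the bound on $S$, we find

$$
\langle\delta\rangle<2,\qquad \langle\delta\rangle\le(4S/\pi)^{1/4}. \tag{11}
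$$

The averaged motion is simplest in the variables $D$ and $S$. The speed of the fast flow is $|\nabla H|/2$, so the coarea formula and the divergence theorem give

$$
\partial_hS=-T/2,\qquad \partial_DS=T\langle n\rangle/2,\qquad \oint z\cdot\nabla H\,ds=-4S. \tag{12}
$$

With $V=\oint(\delta-\langle\delta\rangle)^2ds\ge0$, the averages of Eqs. (7) and (8) become

$$
\dot D=\gamma(D-3)-\epsilon g+\epsilon\beta(2-\langle\delta\rangle),\qquad \dot S=-2S-\tfrac12\epsilon\beta V. \tag{13}
$$

Thermal feedback thus adds damping to a captured orbit. For orbits around the minimum of $H$, all three signs in Eq. (12) are reversed, and $\dot S=-2S+\tfrac12\epsilon\beta V$. Near either nondegenerate extremum $V=O(S)$, so $S$ can neither reach nor leave zero in finite time.

A captured orbit with $S<6\pi$ stays captured. To see this, follow a level at a small fixed height above the saddle as $D$ increases from 3. The saddle value of $H$ has derivative $n_s$, so Eq. (12) gives

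$$dS/dD=\tfrac12T\left(2/\sqrt{n_s}-\langle\delta\rangle\right)>0,$$

because $\langle\delta\rangle<M<2/\sqrt{n_s}$. The area above the saddle level is therefore at least $6\pi$ for every $D\ge3$, whereas $S$ decreases under Eq. (13).

We can now follow one cycle, starting with the cooling. Put $p=n/D$, $\Gamma=\dot D/D=\epsilon(\beta p-1+\alpha/D)$ and $Q=H/D^2$. Suppose that $p\le1/(2\beta)$ and $D\ge D_0$, where $D_0$ is a large constant. Then $-5\epsilon/4\le\Gamma\le-\epsilon/4$ and $Q=p-p^2/2+O(D^{-3/2})$. Equation (8) gives

$$
\dot Q=-(2+\Gamma)p(1-p)+O(D^{-3/2})\le-cQ+O(D^{-3/2}),\qquad c=\frac{2-\epsilon}{4}>0.
$$

Since $D$ decreases exponentially, integration yields

$$
p(t)\le\tfrac43\,p(0)e^{-ct}+O\!\left(D(t)^{-3/2}\right), \tag{14}
$$

uniformly in $\Lambda$. In particular, if $p(0)\le1/(4\beta)$, the assumption $p\le1/(2\beta)$ remains true until $D=D_0$.

Start anywhere on the disk

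$$\Sigma=\{D=\Lambda,\ n\le\Lambda/(4\beta)\}.$$

Centre the time on the arrival at $D_0$, and pass to any subsequential limit $\Lambda\to\infty$. The time since leaving $\Sigma$ diverges, so Eq. (14) gives $n=O(D^{-1/2})$ in the past of the limiting motion. For large $D$ this motion lies on nearly circular orbits around the minimum of $H$, with $T=O(1/D)$ and $V=O(S/D)$. There $\dot S\le0$, while $S\to0$ as $t\to-\infty$. Hence $S=0$.

This remains true as long as $D>3$, since $V=O(S)$ and a continuous trajectory cannot change between components of a level below the saddle. The limit therefore follows the lower branch, on which $\dot D\le-\epsilon g$. It reaches the cusp in finite time, and we take that instant as $t=0$. By Eq. (9) it then enters $D<3$, where every level is captured. For all $t>0$ it thus solves Eq. (13), with $(D,S)\to(3,6\pi)$ as $t\downarrow0$.

Equation (13) is not smooth at this initial point, so we must show that the solution is unique. Put $\lambda=3-D>0$ and $\rho^2=\lambda+(N-1)^2$, and write $\asymp$ for equality up to bounded positive factors. As $\rho\to0$,

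$$k\asymp\rho,\qquad 2M-w=O(\rho),\qquad R\asymp\rho+\varphi^2,\qquad T\asymp\rho^{-1/2},$$

and $\partial_Nk$, $\partial_Nu$ and $\partial_NR$ are bounded. For $X_j=\oint u^jds$, Eq. (10) gives $X_1\to4\pi$, $X_2\to16\pi$, and

$$
\partial_NT=O(\rho^{-3/2}),\qquad \partial_NX_1=O(\rho^{-1/2}),\qquad \partial_NX_2=O(1).
$$

Hence $\langle\delta\rangle=M-X_1/T$ and $V=X_2-X_1^2/T$ have $N$-derivatives $O(\rho^{-1/2})$. Since $-\partial_NS=\tfrac12T\,\partial_Nh\asymp\rho^{3/2}$, their $S$-derivatives at fixed $D$ are $O(\rho^{-2})$.

Along the line $N=1$, Eq. (12) gives $dS/d\lambda=-X_1/2\to-2\pi$. Along any solution leaving the cusp,

$$
\frac{dS}{d\lambda}\to-\frac{12\pi+8\pi\epsilon\beta}{\epsilon g}<-2\pi,
$$

because $g<4\beta$. The solution thus lies below the area at $N=1$ by at least a constant times $\lambda$. This difference is also $O(\rho^{5/2})$, so $N-1$ is at least a positive constant times $\lambda^{2/5}$. The same bound holds between any two solutions. There the equation for $dS/d\lambda$ has a Lipschitz constant $O(\lambda^{-4/5})$, which is integrable at zero. Gronwall's inequality shows that the two solutions coincide.

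This unique solution determines whether the heating runs away. By Eqs. (11) and (13), the function $e^{-\gamma t}(D-3-\epsilon g/\gamma)$ increases, with limit

$$
C=\lim_{t\to\infty}e^{-\gamma t}D(t)=\epsilon\beta\int_0^\infty e^{-\gamma t}(2-\langle\delta\rangle)\,dt-\frac{\epsilon g}{\gamma}. \tag{15}
$$

The integral converges, because $|\langle\delta\rangle|\le M<2$ for $D\ge3$, and the remaining states lie in the compact range $\alpha\le D\le3$, $S\le6\pi$. Since $S\le6\pi e^{-2t}$, Eq. (11) gives $\langle\delta\rangle\le2\min\{1,(3/2)^{1/4}e^{-t/2}\}$. Therefore

$$
C\ge\frac\epsilon\gamma\left[\frac{2\beta(2/3)^{\gamma/2}}{1+2\gamma}-g\right],
$$

which is positive under the first bound in Eq. (3).

For the second bound, suppose that $C\le0$. Then $D$ stays bounded while $S\to0$, so that as $t\to\infty$

$$
\dot D=\epsilon\left[(\beta-1)n_++\frac2{\sqrt{n_+}}+\alpha\right]+o(1)\ge\epsilon\left[3(\beta-1)^{1/3}+\alpha\right]+o(1).
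$$

The last bracket is positive, which contradicts boundedness. Thus $C>0$ throughout the window (3).

The averaging so far covers fixed time intervals, whereas the heating lasts for a time of order $\ln\Lambda$. To follow it to the end, write $z=i\sqrt n\,e^{-i\psi}$ and set

$$\ell=D^{-1/4},\qquad \xi=\ell\delta,\qquad \Omega=\Lambda/\ell,\qquad \sigma=\frac{\kappa\sqrt D}{4\Lambda}.$$

Equation (7) takes the exact form

$$
\begin{gathered}
\dot\psi=\Omega\,\partial_\xi E,\qquad
\dot\xi=-\Omega\,\partial_\psi E-(2+\epsilon\beta+\Gamma/4)\xi+\epsilon\alpha\ell,\\
E=\tfrac12\xi^2-4\sqrt{1-\ell^3\xi}\,\cos\psi-4\sigma\psi,\qquad
\Gamma=\gamma-\epsilon\beta\ell^3\xi+\epsilon\alpha\ell^4,
\end{gathered} \tag{16}
$$

with $\dot\ell=-\Gamma\ell/4$, $\dot\sigma=\Gamma\sigma/2$ and $\dot\Omega=\Gamma\Omega/4$. At $\ell=0$ this is a damped pendulum in a tilted potential, whose well disappears at $\sigma=1$.

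Fix a small $\eta>0$ and restrict to $0\le\sigma\le1-\eta$. Let $J$ be the area in the $(\psi,\xi)$ plane enclosed by a level curve of $E$ in the well. For a small fixed $j$ and small $\ell$, $J$ is smooth on the compact annulus $j\le J\le3j$. The Hamiltonian terms drop out of $\dot J$, so $\dot J=U(\psi,\xi,\ell,\sigma)$, with $U$ smooth and independent of $\Omega$.

At $\ell=0$, $\dot\sigma$ does not depend on the fast variables, and its contribution to the orbit average vanishes by the coarea formula. The friction gives $\langle U\rangle=-(2+\epsilon\beta+\gamma/4)J$. By continuity there is an $\ell_0<1$ such that, for $\ell\le\ell_0$, we have $\langle U\rangle\le-2j$ on the annulus and $\Gamma\ge\gamma/2$ wherever $J\le3j$.

On the annulus, let $\chi$ be the smooth function of zero orbit mean whose derivative along the flow of $E$ is $U-\langle U\rangle$. Then

$$
\frac{d}{dt}\left(J-\frac{\chi}{\Omega}\right)=\langle U\rangle+O(1/\Lambda)<0
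$$

for large $\Lambda$. A solution therefore cannot cross the annulus outwards, however long the heating lasts.

At $\sigma=0$ the two areas are related by $J=2\ell S$. At a large fixed time $t_1$, and for large $\Lambda$, our solution thus has $\ell<\ell_0$ and $J<j$. It stays in the well until $\sigma=1-\eta$. During this time $\Gamma=\gamma+O(D^{-3/4})$, so $\ln D-\gamma t$ changes by only $O(D(t_1)^{-3/4})$. Now let $\Lambda\to\infty$, then $t_1\to\infty$, and then $\eta\to0$. Since $\nu=n/(4\Lambda^2)$ and $\Theta=D/(4\Lambda^2)$, the limit satisfies

$$\nu=\Theta=(4/\kappa^2)\,e^{\gamma t'}\qquad\text{for } t'=t-t_h\le0,$$

with $t_h$ as in Eq. (4).

Equation (6) now determines the release. The mismatch $\zeta$ cannot become negative, because $\dot\zeta>0$ whenever $\zeta<0$. Once positive it stays positive, because $\dot\zeta\ge-\epsilon\zeta$. It cannot remain zero after $t'=0$, because $\nu$ would then exceed $4/\kappa^2$. Hence $\zeta>0$ for all $t'>0$, and

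$$
\nu=\frac4{\kappa^2}e^{-2t'},\qquad
\Theta=\frac4{\kappa^2}\,\frac{\kappa e^{-\epsilon t'}-\epsilon\beta e^{-2t'}}{2-\epsilon}. \tag{17}
$$

Since $\epsilon<2$, the ratio $p=\nu/\Theta$ tends to zero. At a large fixed $t'=t_2$ it is below $1/(4\beta)$, so Eq. (14) applies again. It carries the solution from $D$ of order $\Lambda^2$ down to $D=\Lambda$, where $p=o(1)$. The solution has returned to the interior of $\Sigma$.

These conclusions hold along arbitrary sequences of starting points on $\Sigma$, so they are uniform. The crossings of $D=\Lambda$ are transverse, which makes the return map continuous. The trajectories from $\Sigma$ up to their first return form the required invariant set, and Brouwer's fixed-point theorem gives a periodic orbit in it. Equation (5) has been shown for bounded $t'$. It extends to the whole cycle because $n=O(D)$ while $D$ grows or decays exponentially, and $n$ is bounded during the capture.

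It remains to time the cooling. Between $t'=t_2$ and the arrival at a large fixed $D_2$, Eq. (14) shows that $\ln D+\epsilon t'$ changes by

$$\epsilon\int(\beta p+\alpha/D)\,dt=O(p(t_2))+O(1/D_2).$$

By Eq. (17), the arrival time is given by $\epsilon t'=\ln\{16\Lambda^2/[\kappa(2-\epsilon)D_2]\}$, with an error that vanishes as $\Lambda$, $t_2$ and $D_2$ tend to infinity in that order. The rest of the descent follows the lower branch, $D=r^2+2/r$ with $r=\sqrt n$. There Eq. (7) gives

$$
\epsilon\,dt=\frac{2(1-r^3)\,dr}{r\left[2-\alpha r-(\beta-1)r^3\right]}
=\left[\frac1r+\frac{\alpha+(\beta-3)r^2}{2-\alpha r-(\beta-1)r^3}\right]dr .
$$

The denominator is positive on $[0,1]$ because $g>0$. Integrating from $r\simeq2/D_2$ to $r=1$ cancels $\ln D_2$ and yields $t_c$ in Eq. (4). This completes the proof of (B).

The results have consequences that can be read from time traces. In laboratory units the period is

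$$
f_{\mathrm{RO}}^{-1}=\frac43\,\frac{\beta}{\beta-1}\,\tau\ln F+\text{const}+o(1), \tag{18}
$$

and the fraction of the cycle spent in the heating stage tends to $1/\beta$. The dissipation in the high state, taken as constant in Ref. [1], grows exponentially at the rate $(\beta-1)/\tau$. This rate and the slope in Eq. (18) together determine $\beta$ and $\tau$, which could be useful when the oscillator serves as a thermal sensor.

The peak amplitude is smaller than the quasi-static value $F$ by the factor $1+(\beta-1)\tau_m/(2\tau)$. Part of the drive power goes into increasing the stored energy, so the lock is lost early. For example, $\tau=\tau_m$, $\beta=2$ and $\Delta=0$ satisfy Eq. (3), and the peak energy is $4/9$ of the quasi-static prediction. When $\beta$ is large, the correction matters even for $\tau\gg\tau_m$.

These statements concern Eq. (1), which assumes a single mode and frequency shifts small compared with the resonance frequency. We have not estimated the rate at which the errors vanish, and we make no quantitative fit to the data of Ref. [1]. All cycles in the invariant set share the same limiting shape and period, but we do not claim that the periodic orbit is unique or linearly stable. For $\tau\le\tau_m/2$, only result (A) is established.

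In conclusion, thermo-mechanical relaxation oscillations do not require the temperature to be slow compared with the ring-down. At strong drive they exist in an explicit range of detunings whenever $\beta>1$ and $\tau>\tau_m/2$. Their period grows logarithmically with the drive, and their height attains the largest amplitude that any solution can reach at long times, $2F/(2+\gamma)$ to leading order.

---

[1] S. Houri, M. J. Geuze, and W. J. Venstra, arXiv:1509.03096 (2015).

[2] S. L. McCall, Appl. Phys. Lett. **32**, 284 (1978).

[3] D. M. Abrams, A. Slawik, and K. Srinivasan, Phys. Rev. Lett. **112**, 123901 (2014); arXiv:1310.4133.

[4] M. Krupa and P. Szmolyan, J. Differential Equations **174**, 312 (2001).

[5] A. Leshem, Z. Qi, T. F. Carruthers, C. R. Menyuk, and O. Gat, arXiv:2011.09394 (2020).

[6] E. R. Koch, J. Javaloyes, and S. V. Gurevich, arXiv:2412.02510 (2024).

[7] J. Fajans and L. Friedland, Am. J. Phys. **69**, 1096 (2001).

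[8] J. Henrard and A. Lemaître, Celest. Mech. **30**, 197 (1983).

[9] S. Glebov, O. Kiselev, and N. Tarkhanov, arXiv:0912.0133 (2009).

[10] K. A. Robbins, SIAM J. Appl. Math. **36**, 457 (1979).

[11] R. Lifshitz and M. C. Cross, Reviews of Nonlinear Dynamics and Complexity **1**, 1 (2008).

[12] Z. Artstein and A. Vigodner, Proc. Roy. Soc. Edinburgh A **126**, 541 (1996); Z. Artstein, I. G. Kevrekidis, M. Slemrod, and E. S. Titi, Nonlinearity **20**, 2463 (2007).
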